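\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\newcommand{\BPD}{\operatorname{BPD}}
\newcommand{\rect}{\operatorname{rect}}
\newcommand{\pop}{\operatorname{pop}}
\newcommand{\ins}{\leftarrow\tbinom{b}{k}}

\title{A Row-by-Row Proof of the Growth Rules for Schubert RSK}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang--Nguyen found local rules for the growth diagram of the Huang--Pylyavskyy RSK correspondence on plactic biwords. We give a short proof of these rules. We read a bumpless pipe dream as a sequence of words, one for each horizontal grid line. Insertion and jeu de taquin each change these words by single transpositions, which propagate from one line to the next by simple rules. The two algorithms then commute by an induction on the rows, and the growth rules follow.
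\end{abstract}

\maketitle

\section{Introduction}

A growth diagram computes the output of an insertion algorithm by filling a grid, one square at a time, according to a local rule. Fomin \cite{Fom94,Fom95} introduced these diagrams for the Robinson--Schensted correspondence. In one version, a vertex of the grid carries the shape obtained by inserting an initial segment of a word after its small letters have been erased. The existence of a local rule then reflects the compatibility of insertion with jeu de taquin.

Huang--Pylyavskyy \cite{HP22,HP23} extended RSK to Schubert polynomials. In their theory the bumpless pipe dreams (BPDs) of Lam--Lee--Shimozono \cite{LLS} take the place of tableaux, and permutations take the place of shapes. Jeu de taquin on BPDs appears in \cite{Hua} and underlies the Gao--Huang bijection between BPDs and pipe dreams \cite{GH}. Huang--Nguyen \cite{HN} showed that, for plactic biwords, erasing the smallest letter corresponds to rectification, and they determined the local rules of the resulting growth diagram. Their proof, the only one we know of, follows an insertion path and a jeu de taquin path through the plane and examines the ways in which the two can meet. Gao--Huang \cite[Section 4]{GH} make a related comparison between jeu de taquin and bijections for Monk's rule.

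In this paper we prove the theorems of \cite{HN} without comparing paths. Both algorithms move only downwards, so we record what they do on each horizontal grid line. Jeu de taquin becomes the rule ``go to the next occupied column'' (Lemma~\ref{lem:jdt}), and insertion becomes a rule with two clauses (Lemma~\ref{lem:ins}). On any one line the two algorithms can be related in only two ways, and we check that this remains so across a single row (Lemma~\ref{lem:key}). This one induction shows that the algorithms commute, and it also computes the resulting permutation.

The encoding of a BPD by its horizontal lines is due to Yu \cite{Yu}, who used it to identify BPDs with Bruhat chains. The plan of undoing one jeu de taquin slide at a time comes from \cite{HN}. Our Lemma~\ref{lem:push} plays the role of their Lemma 4.2, and our Lemma~\ref{lem:key} that of their Lemmas 4.3 and 4.5. The contribution here is the pair of row rules and the induction they allow. From the literature we use only that the two algorithms are well defined and have the stated effect on lengths and on blank tiles.

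\section{Plactic biwords and the growth rules}

\subsection{Plactic biwords}
We tile $\mathbb Z_{>0}^2$, in matrix coordinates, with six tiles: \emph{blank}, \emph{horizontal}, \emph{vertical}, \emph{cross}, the \emph{r-tile} joining the south and east edges, and the \emph{j-tile} joining the west and north edges. Let $\pi\in S_\infty$. A tiling belongs to $\BPD(\pi)$ if it consists of pipes running from the south to the east, the pipe that exits in row $p$ starts in column $\pi(p)$, and no two pipes cross twice. Unlike \cite{HN}, \emph{we name each pipe by its exit row}.

\begin{defn}[\cite{HP23}]
A \textbf{plactic biword} is an array $Q=\binom{b_1\,\cdots\, b_n}{k_1\,\cdots\, k_n}$ of positive integers with $b_j\le k_j$ for all $j$ and $k_1\ge\dots\ge k_n$. Its columns are called biletters.
\end{defn}

Let $\varphi(Q)$ be the result of right inserting the biletters of $Q$, from left to right, into the BPD of the identity. Right insertion is recalled in Section~\ref{sec:ins}.

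\subsection{Jeu de taquin on BPDs}
Let $r$ be the first row of $D\in\BPD(\mu)$ that contains a blank. Jeu de taquin, recalled in Section~\ref{sec:jdt}, removes one blank from row $r$ and produces $\nabla D\in\BPD(s_y\mu)$ for some $y$. We write $\pop(D)=(y,r)$. Applying $\nabla$ until row $r$ has no blank gives $\rect(D)$.

\begin{thm}[{\cite[Theorem 2.6, Corollary 2.7]{HN}}]\label{thm:rect}
Let $Q$ be a nonempty plactic biword, and obtain $Q'$ by deleting all biletters whose top entry is minimal. Then $\varphi(Q')=\rect(\varphi(Q))$. The permutations $\mu$ of $\varphi(Q)$ and $\pi$ of $\varphi(Q')$ satisfy
\begin{equation}\label{eq:I}
\mu=s_{i_m}\cdots s_{i_1}\pi,\qquad i_m>\dots>i_1,
\end{equation}
where $i_m,\dots,i_1$ are the first entries of the successive values of $\pop$.
\end{thm}

\subsection{Growth diagrams}
Fix a plactic biword $Q$ of length $n$ with largest top entry $N$. For $0\le i\le N$ and $0\le j\le n$, let $Q(i,j)$ consist of those among the first $j$ biletters whose top entry exceeds $i$. Let $\pi_{i,j}$ be the permutation of $\varphi(Q(i,j))$. The array $(\pi_{i,j})$ is the \textbf{growth diagram} of $Q$, and $\pi_{N,j}=\pi_{i,0}=\mathrm{id}$. The square
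\[
\begin{array}{ccc}
\pi=\pi_{i,j-1}&\text{---}&\sigma=\pi_{i,j}\\
|&&|\\
\mu=\pi_{i-1,j-1}&\text{---}&\rho=\pi_{i-1,j}
\end{array}
\]
has subscript $k=k_j$, and it contains an $\times$ when $b_j=i$. Its left edge determines a set $I=\{i_1,\dots,i_m\}$ by \eqref{eq:I}, with $I=\emptyset$ if $\mu=\pi$. Put $I^C=\mathbb Z_{>0}\setminus I$.

For an infinite set $A=\{a_1<a_2<\cdots\}$, write $\mu[A]=t_{a_l,a_{l+1}}\mu$, where $l$ is minimal with $\mu^{-1}(a_l)\le k<\mu^{-1}(a_{l+1})$. The main theorem is the following.

\begin{thm}[{\cite[Theorem 2.9]{HN}}]\label{thm:local}
In every square, $\rho$ is given as follows.
\begin{enumerate}
\item Suppose that the square has no $\times$.
\begin{enumerate}
\item If $\pi=\sigma$, then $\rho=\mu$.
\item If $\pi=\mu$, then $\rho=\sigma$.
\item Otherwise $\sigma=t_{\alpha\beta}\pi$ with $\alpha<\beta$ and $\pi^{-1}(\alpha)\le k<\pi^{-1}(\beta)$. Then $\rho=\mu[A]$, where $A$ consists of $I^C\cap[\beta,\infty)$ together with $x=\min(I^C\cap[\alpha,\beta))$, if this minimum exists.
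\end{enumerate}
\item If the square has an $\times$, then $\pi=\sigma$ and $\rho=\mu[I^C]$.
\end{enumerate}
\end{thm}

The Gao--Huang bijection sends $D$ to the compatible sequence $\pop(D),\pop(\nabla D),\dots$. Theorem~\ref{thm:rect} therefore has the following immediate consequence.

\begin{cor}[{\cite[Theorem 2.12]{HN}}]
For $i=1,\dots,N$ in turn, list the pairs $(y,i)$, where $y$ runs in decreasing order through the set $I$ of the edge from $\pi_{i,n}$ to $\pi_{i-1,n}$. This list is the image of $\varphi(Q)$ under the Gao--Huang bijection.
\end{cor}

\section{Insertion and jeu de taquin, one row at a time}

\subsection{Cuts}
For $i\ge0$, the $i$th \textbf{cut} of $D\in\BPD(\pi)$ is the infinite word $W_i$ in which $W_i(c)$ names the pipe passing from tile $(i+1,c)$ to tile $(i,c)$. If there is no such pipe, then $W_i(c)=\infty$. Column $c$ is \emph{occupied} if $W_i(c)$ is finite. The finite letters of $W_i$ are $1,\dots,i$, the cuts determine $D$, and
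\[
W_i=\pi^{-1}(1)\cdots\pi^{-1}(i)\,\infty\,\infty\cdots\qquad\text{for large }i.
\]
We write $s_cW$ for the word $W$ with columns $c$ and $c+1$ exchanged.

When row $i$ is under discussion, $X=W_{i-1}$ and $Y=W_i$ denote its top and bottom cuts. If $X(c)$ and $Y(c)$ are both finite, then tile $(i,c)$ is vertical or a cross, so $X(c)=Y(c)$. We say that this pipe is \emph{straight} in row $i$.

Given $k$, call the letters $1,\dots,k$ \textbf{low} and all other letters, \emph{including $\infty$}, \textbf{high}. Call $D$ \textbf{$k$-increasing} if $\pi(1)<\dots<\pi(k)$. We will use three facts.

\begin{enumerate}
\item[(F1)] In a cross, the vertical pipe has the smaller name, because the two pipes do not cross again. Thus, in a cut containing $p<q$, the letter $q$ precedes $p$ exactly when the two pipes cross above that cut.
\item[(F2)] If $D$ is $k$-increasing, no two low pipes cross. So by (F1) the low letters increase along every cut, and a low pipe is never horizontal in a cross.
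\item[(F3)] If $X=12\cdots(i-1)\infty\infty\cdots$, then, reading from the left, row $i$ has $i-1$ vertical tiles, then all its blanks, then the r-tile of pipe $i$. By induction, $W_i=12\cdots i\,\infty\infty\cdots$ if the first $i$ rows have no blank.
\end{enumerate}

\subsection{Right insertion}\label{sec:ins}
The intermediate diagrams of both algorithms may contain one \emph{bump}, a tile with both an r-turn and a j-turn. To \emph{min-droop} an r-turn at $(i,c)$, take $i'>i$ and $c'>c$ minimal such that $(i',c)$ and $(i,c')$ are not crosses. Then reroute the pipe from the west and north sides of the rectangle $[i,i']\times[c,c']$ to its south and east sides. The droop \emph{lands} at $(i',c')$.

\begin{defn}[{\cite[Section 3.2]{HP22}}]
Let $b\le k$. To compute $D\ins$, min-droop the rightmost r-tile of row $b$. After each droop, look at the landing tile.
\begin{enumerate}
\item If it is a j-tile, min-droop the nearest r-tile to its left.
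\item If it is a bump whose pipes cross elsewhere, exchange the bump with that cross, and min-droop the r-turn of the new bump.
\item If it is a bump whose pipes do not cross, min-droop its r-turn if that pipe is low. Otherwise replace the bump by a cross and stop.
\end{enumerate}
\end{defn}

By \cite{HP22}, the result is a BPD whose permutation has length $\ell(\pi)+1$. It has one more blank than $D$ in row $b$, and equally many in the other rows. The intermediate diagrams have permutation $\pi$ and no double crossings, so (F1) and (F2) apply to them.

\begin{defn}
A \textbf{swap} of a word $W$ is a pair $(p,q)$, with $p$ a low letter of $W$ and $q$ high, of one of two kinds. Either $q$ is finite and occurs to the right of $p$, or $q=\infty$ is the letter immediately after $p$. The swap acts by exchanging these two entries, and its \emph{columns} are their positions. If $W(c)$ is low, the \textbf{push} from $c$ is the swap in columns $(m,m+1)$, where $m\ge c$ is minimal with $W(m+1)$ high.
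\end{defn}

\begin{lemma}\label{lem:ins}
Let $D$ be $k$-increasing. Inserting $\binom bk$ leaves $W_i$ unchanged for $i<b$, and applies a swap $\tau_i$ to $W_i$ for $i\ge b$. We have $\tau_b=(b,\infty)$. For $i>b$, the swap $\tau_i$ is obtained from $\tau_{i-1}=(p,q)$ as follows.
\begin{enumerate}
\item[(R1)] If $q$ is finite, then $\tau_i=(p,\infty)$ if $p$ and $q$ cross in row $i$ of $D$, and $\tau_i=(p,q)$ otherwise.
\item[(R2)] If $q=\infty$, let $f=Y(\alpha+1)$, where $X(\alpha)=p$. Then $\tau_i=(p,f)$ if $f$ is high, and $\tau_i=(f,\infty)$ if $f$ is low.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that we are about to droop a low pipe $p$ at $(i,c)$, and that the cuts from $W_i$ on are still those of $D$. This holds at the start, with $p=i=b$.

By (F2), the tile $(i,c+1)$ is not a cross, so the droop lands at some $(i',c+1)$. (This is the observation of \cite[Lemma 5.2]{HP22}.) The tile $(i,c+1)$ has a west edge, and hence no south edge. The tiles $(h,c)$ with $i<h<i'$ are crosses, so the tiles $(h,c+1)$ are, one after another, horizontal. The droop therefore applies $(p,\infty)$ to $W_i,\dots,W_{i'-1}$, in agreement with (R2).

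Before the droop, the tile $(i',c+1)$ has neither a north nor a west edge. Put $f=W_{i'}(c+1)$. If $f=\infty$, the tile is blank, and the next droop is of $p$ in row $i'$. Otherwise it is an r-tile of $f$. If $f$ is low, it does not cross $p$, and the next droop is of $f$ in row $i'$. Both cases agree with (R2).

If $f$ is finite and high, the landing tile becomes a cross. When $p$ and $f$ do not cross in $D$, the algorithm stops, and $p$ and $f$ have been exchanged in all cuts from $W_{i'}$ on. When they do cross, (F1) shows that they cross in a row $i''>i'$, with $p$ vertical. Step (2) then exchanges $p$ and $f$ in $W_{i'},\dots,W_{i''-1}$, and the next droop is of $p$ in row $i''$. This agrees with (R2) and (R1). Whenever there is a next droop, it satisfies our initial assumption.
\end{proof}

For large $i$, the swap $\tau_i$ is a fixed pair $(p,q)$ of finite letters. We call it the \textbf{final swap} and regard it as a swap of the word $\pi^{-1}$. It raises the length by exactly one, and by (F2) no letter smaller than $p$ follows $p$. Hence
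\begin{equation}\label{eq:cover}
\text{every letter of $\pi^{-1}$ located between $p$ and $q$ is greater than $q$.}
\end{equation}
In particular, none of these letters is low, and $D\ins$ is again $k$-increasing. So when a plactic biword is inserted, each biletter $\binom{b_j}{k_j}$ enters a $k_j$-increasing BPD.

\subsection{Jeu de taquin}\label{sec:jdt}

\begin{defn}[{\cite[Definition 3.1]{GH}}]
Let $r$ be the first row of $D$ with a blank, and mark the rightmost blank in that row. Slide the mark to the right end $(x,y)$ of its run of blanks, and let $p$ be the pipe in $(x,y+1)$.
\begin{enumerate}
\item If $p$ has a j-tile $(x',y+1)$ with $x'>x$, undroop this turn into $(x,y)$. Move the mark to $(x',y+1)$ and repeat, beginning with the slide.
\item Otherwise $p$ runs straight down column $y+1$, and it crosses the pipe that starts in column $y$ at some $(x',y+1)$. Make this cross a bump, undroop its j-turn into $(x,y)$, and stop. The result is $\nabla D$, and $\pop(D)=(y,r)$.
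\end{enumerate}
In both steps, for each r-tile $(h,y)$ with $x<h<x'$, the vertical segment below that tile is shifted from column $y$ to column $y+1$.
\end{defn}

By \cite{GH}, $\nabla D$ is a BPD whose permutation has length one less. It has one fewer blank than $D$ in row $r$, and equally many in the other rows.

\begin{lemma}\label{lem:jdt}
Set $z_{r-1}=r$, and for $i\ge r$ let $z_i$ be the first occupied column of $W_i$ that is at least $z_{i-1}$. The $i$th cut of $\nabla D$ is $W_i$ for $i<r$ and $s_{z_i-1}W_i$ for $i\ge r$. Moreover, $W_i(z_i-1)>W_i(z_i)$ for $i\ge r$.
\end{lemma}

\begin{proof}
Consider one step. The pipe $p$ occupies column $y+1$ in $W_x,\dots,W_{x'-1}$. Since $(x,y)$ is blank, a pipe that occupies column $y$ in one of these cuts has an r-tile $(h,y)$ with $x<h<x'$. So it is one of the shifted pipes. It crosses $p$ horizontally, and thus exceeds $p$ by (F1). The step therefore applies $s_y$ to these cuts, and in each of them the letter in column $y$ is the larger of the two. In step (2) the same holds for all later cuts, in which the two uncrossed pipes are exchanged.

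It remains to see that $y+1=z_i$ in these cuts. The first nonblank tile after a run of blanks has no west edge, so it has a south edge. Hence $y+1$ is the first occupied column of $W_x$ after the column at which the mark entered row $x$. That column is unoccupied in $W_x$, and by induction it equals $z_{x-1}$ if $x>r$. So $y+1=z_x$, and for $x=r$ the same follows from (F3). In the later cuts of the step, column $y+1$ remains occupied, so $z_i$ does not change.
\end{proof}

Thus $z_i=y+1$ for large $i$, where $\pop(D)=(y,r)$. The permutation loses one inversion and gains none, so $\nabla D$ is $k$-increasing if $D$ is.

For a row $i>r$, put $z=z_{i-1}$ and $w=z_i$. If $w=z$, the pipe $X(z)$ is straight. On the other hand,
\begin{equation}\label{eq:turn}
\text{if $w>z$, then $(i,z)$ is a j-tile, and $X(c)=\infty$ for $c=z-1$ and for $z<c<w$.}
\end{equation}
Indeed, $Y$ is unoccupied on $[z,w)$, so $(i,z)$ is a j-tile and the tiles strictly between columns $z$ and $w$ are blank. If $X(z-1)$ were finite, then $(i,z-1)$ would be a cross, and $X(z-1)>X(z)$ would contradict (F1).

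\section{Proofs of the growth rules}

Throughout this section $D$ is $k$-increasing, $b\le k$, and $D^+=D\ins$. A superscript $+$ marks the cuts and the numbers $z_i$ of $D^+$. We begin with a situation in which the row rule for insertion takes a push to a push.

\begin{lemma}\label{lem:push}
Let $i>b$, and suppose that $\tau_{i-1}$ has columns $(m,m+1)$. Let $c\le m+1$ be such that $Y(c)$ is low and $X$ is low on the possibly empty interval $[c,m]$. Then $\tau_i$ is the push from $c$, and its right column is the first occupied column of $Y^+$ that is at least $m+1$.
\end{lemma}

\begin{proof}
If $c\le m$, the pipe $X(c)$ is straight. By (F2), no low pipe passes it horizontally. So $X(c+1),\dots,X(m)$ are straight in turn, and $Y=X$ on $[c,m]$. Write $\tau_{i-1}=(p,q)$ and $f=Y(m+1)$.

If $f$ is low, then $f\ne q$, so $q=\infty$. By (R2), $\tau_i=(f,\infty)$, which has columns $(m+1,m+2)$.

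If $f$ is high, then $c\le m$, and we claim that $\tau_i=(p,f)$, with columns $(m,m+1)$. For $q=\infty$ this is (R2). A finite $q$ either is straight, so that $f=q$, or has a j-tile and crosses $p$, so that $f=\infty$. In both cases the claim is (R1).
\end{proof}

\begin{lemma}\label{lem:first}
If $D$ has no blank in its first $b$ rows, then $\nabla D^+=D$, and the final swap is the push from column $1$.
\end{lemma}

\begin{proof}
By (F3), $\tau_b$ is the push from $1$ and has columns $(b,b+1)$, and $z_b^+=b+1$. Pipe $1$ stays in column $1$ in all cuts. By Lemma~\ref{lem:push} with $c=1$ and induction, every $\tau_i$ is the push from $1$ and has columns $(z_i^+-1,z_i^+)$. By Lemma~\ref{lem:jdt}, $\nabla$ undoes each of these swaps.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Suppose that $\pop(D)=(y,r)$ with $r\le b$, and let $E=\nabla D$. Then
\[
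\nabla\bigl(D\ins\bigr)=E\ins.
\]
If the final swap for $E$ has columns $(y,y+1)$, then the final swap for $D$ is the push from $y+1$. Otherwise the two final swaps are the same pair of letters.
\end{lemma}

\begin{proof}
Let $W_i^-$ be the cuts of $E$, and let $\tau_i^-$ be the swaps for the insertion into $E$. Both $D$ and $D^+$ have their first blank in row $r$. Insertion does not change the cuts with $i<b$. So $z_i^+=z_i$ for $r-1\le i<b$, and the two sides of the identity have the same cuts for $i<b$. We claim that each $i\ge b$ is of one of two types.
\begin{enumerate}
\item[(P)] \emph{Parallel}: $\tau_i$ and $\tau_i^-$ are the same pair of letters, this pair is not $(W_i(z_i),\infty)$, and $z_i^+=z_i$.
\item[(C)] \emph{Colliding}: $\tau_i^-$ has columns $(z_i-1,z_i)$, while $\tau_i$ is the push from $z_i$ and has columns $(z_i^+-1,z_i^+)$.
\end{enumerate}
Note that
\begin{equation}\label{eq:apart}
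\text{if $i$ has type (P), $\tau_i=(p,\infty)$ and $W_i(\alpha)=p$, then $\alpha\notin\{z_i-2,\,z_i-1,\,z_i\}$.}
\end{equation}
Indeed, $\alpha\neq z_i$ by definition. The other two values are excluded because $p$ is followed by $\infty$ in both $W_i$ and $W_i^-$.

The claim implies the lemma. In type (P), the swap commutes with $s_{z_i-1}$, since it either renames two finite letters or, by \eqref{eq:apart}, acts in other columns. In type (C), both sides of the identity have $i$th cut $W_i$. The statement on final swaps is the claim for large $i$. (A swap common to $W_i$ and $W_i^-$ cannot have columns $(z_i-1,z_i)$.)

We prove the claim by induction on $i$. Write $X^-,Y^-$ for the top and bottom cuts of row $i$ in $E$, and put
\[
z=z_{i-1},\qquad w=z_i,\qquad d=Y(w),\qquad e=Y(w-1).
\]
Since $e>d$, the letter $e$ is high by (F2).

For $i=b$, both swaps are $(b,\infty)$, and $b$ is the last finite letter of $Y$ by (F2). If $d=b$, then $z_b^+=w+1$ and the type is (C). Otherwise $z_b^+=w$ and the type is (P). Now let $i>b$, and put $a=X(z)$.

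\smallskip
\textbf{Case 1:} $i-1$ has type (P), with common swap $(p,q)$.

We first compare $\tau_i$ with $\tau_i^-$. Suppose that $q$ is finite. Then $p$ and $q$ appear in the same order in $Y$ and $Y^-$ unless $(p,q)=(d,e)$. So (R1) gives either $\tau_i=\tau_i^-$, or $\tau_i=(d,\infty)$ and $\tau_i^-=(d,e)$. Suppose instead that $q=\infty$ and $X(\alpha)=p$. By \eqref{eq:apart} and \eqref{eq:turn}, either $\alpha<z-2$ or $\alpha\ge w$. So $Y(\alpha+1)=Y^-(\alpha+1)$, and (R2) gives $\tau_i=\tau_i^-$.

If $\tau_i=(d,\infty)$, it follows that $\tau_i^-$ has columns $(w-1,w)$. Also $\tau_i$ moves $d$ from column $w$ to column $w+1$, so $z_i^+=w+1$. The type is (C).

Otherwise $\tau_i=\tau_i^-$, and for type (P) we only need $z_i^+=w$. This can fail only if $\tau_i$ moves a letter from column $z-1$ into an unoccupied column $z$. By \eqref{eq:turn}, the tiles $(i,z-1)$ and $(i,z)$ would then be an r-tile and a j-tile of pipe $a$, so $\tau_i=(a,\infty)$. This swap cannot come from (R1), because a low pipe that is not straight crosses nothing in the row. It cannot come from (R2), because that would need $\alpha=z$ or $\alpha+1=z-1$, contrary to \eqref{eq:apart}.

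\smallskip
\textbf{Case 2:} $i-1$ has type (C). In particular, $a$ is low.

Suppose that $d$ is low and $w\le z+1$. Apply Lemma~\ref{lem:push} to $D$ with $c=w$. It shows that $\tau_i$ is the push from $w$ and has right column $z_i^+$. Apply it to $E$ with $c=w-1$. It shows that $\tau_i^-$ is the push from $w-1$, which has columns $(w-1,w)$ because $e$ is high. The type is (C).

Otherwise $w>z$, since $w=z$ would give $d=a$, and the letter $f=Y(z+1)$ is high. By \eqref{eq:turn}, $\tau_{i-1}^-=(a,\infty)$. As $Y^-(z)=f$, rule (R2) gives $\tau_i^-=(a,f)$. In $D$, the tile $(i,z+1)$ has no west edge, so $X(z+1)$ is $\infty$ or $f$. Thus $\tau_{i-1}=(a,X(z+1))$, and (R2) or (R1) gives $\tau_i=(a,f)$. In $Y$ the letter $a$ lies to the left of column $z$. Hence $a\ne d$, and $\tau_i$ does not change which columns from $z^+_{i-1}=z+1$ on are occupied. So $z_i^+=w$, and the type is (P).
\end{proof}

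\begin{ex}
Take $b=k=2$, and write a dot for $\infty$. The table lists the cuts of the four BPDs in Lemma~\ref{lem:key}. Here $(z_1,\dots,z_6)=(2,2,4,4,4,4)$ and $(z_1^+,\dots,z_6^+)=(2,2,4,5,5,5)$.
\begin{center}
\begin{tabular}{c|cccc|c}
$i$&$D$&$D^+$&$E$&$\nabla D^+=E\leftarrow\binom22$&type\\\hline
1&\texttt{.1....}&\texttt{.1....}&\texttt{1.....}&\texttt{1.....}&\\
2&\texttt{.1.2..}&\texttt{.1..2.}&\texttt{1..2..}&\texttt{1...2.}&(P)\\
3&\texttt{1..23.}&\texttt{1..32.}&\texttt{1.2.3.}&\texttt{1.3.2.}&(P)\\
4&\texttt{1.32.4}&\texttt{1.3.24}&\texttt{1.23.4}&\texttt{1.32.4}&(C)\\
5&\texttt{1532.4}&\texttt{153.24}&\texttt{1523.4}&\texttt{1532.4}&(C)\\
6&\texttt{153264}&\texttt{153624}&\texttt{152364}&\texttt{153264}&(C)
\end{tabular}
\end{center}
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Let $b$ be the smallest top entry, and write $Q=Q_1\binom bkQ_2$, where $b$ is not a top entry of $Q_1$. Lemma~\ref{lem:first} gives $\nabla\varphi\bigl(Q_1\binom bk\bigr)=\varphi(Q_1)$. Applying Lemma~\ref{lem:key} to each biletter of $Q_2$ gives $\nabla\varphi(Q)=\varphi(Q_1Q_2)$. Row $b$ has one blank for each top entry $b$, so repeating this gives $\rect(\varphi(Q))=\varphi(Q')$.

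To see that the pops decrease, suppose that $D$ and $\nabla D$ both have their first blank in row $b$. For $i\ge b$, column $z_i(D)-1$ is occupied in the $i$th cut of $\nabla D$. Induction on $i$ then gives $z_i(\nabla D)\le z_i(D)-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The length of $\pi_{i,j}$ is the number of biletters in $Q(i,j)$. In (1a) we therefore have $b_j<i$, so $Q(i-1,j)=Q(i-1,j-1)$. In (1b), none of $b_1,\dots,b_j$ equals $i$, so $Q(i-1,j)=Q(i,j)$. This proves these two rules.

We treat (1c) and (2) together. Here $b=b_j$ satisfies $b>i$ in (1c), and $b=i$ in (2), where clearly $\pi=\sigma$. By Theorem~\ref{thm:rect}, there are $k$-increasing BPDs
\[
\varphi(Q(i,j-1))=D_0,\ D_1,\ \dots,\ D_m=\varphi(Q(i-1,j-1))
\]
with $\nabla D_h=D_{h-1}$ and $\pop(D_h)=(i_h,i)$. Let $V_h$ be the inverse of the permutation of $D_h$, viewed as a word, and let $\theta_h$ be the final swap for $D_h\ins$. We must find $\theta_m$. Since $i_1<\dots<i_m$, the word $V_h$ arises from $V_{h-1}$ by moving the letter $e_h=V_0(i_h+1)$ one step to the left, past a smaller letter. By (F2), $e_h$ is high.

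Define a list $S_0$ by
\[
S_0=V_0(\alpha),V_0(\beta),V_0(\beta+1),\dots\ \text{ in (1c)},\qquad S_0=V_0(1),V_0(2),\dots\ \text{ in (2)}.
\]
Obtain $S_h$ from $S_0$ by deleting those of $e_1,\dots,e_h$ that occur. Each list begins with a low letter. Its \emph{leading pair} consists of the letter just before its first high letter, followed by that high letter.

We claim that $\theta_h$ is the leading pair of $S_h$. For $h=0$ this is the definition of $\alpha$ and $\beta$ in (1c), and it is Lemma~\ref{lem:first} in (2). Let $\theta_{h-1}=(p,q)$.
\begin{itemize}
\item If $e_h\ne q$, then $\theta_h=\theta_{h-1}$ by Lemma~\ref{lem:key}. Deleting $e_h$ does not change the leading pair either.
\item If $e_h=q$, then the letter just before $q$ in $V_{h-1}$ is smaller than $q$, so it is $p$ by \eqref{eq:cover}. By Lemma~\ref{lem:key}, $\theta_h$ is the leading pair of $p,V_0(i_h+2),V_0(i_h+3),\dots$. This is the part of $S_h$ from $p$ on, and the earlier letters of $S_h$ are low.
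\end{itemize}
This proves the claim.

It remains to locate the letters of $S_m$ in $V_m=\mu^{-1}$. The letters that never move left are the $V_0(u)$ with $u-1\notin I$. Such a letter ends in column $\min(I^C\cap[u,\infty))$, so these letters fill the columns $I^C$ in their original order. In (2) they form $S_m$, and hence $\rho=\mu[I^C]$.

In (1c), suppose first that $[\alpha,\beta)\subseteq I$. Then $V_0(\alpha)$ ends in the first column of $I^C\cap[\beta,\infty)$, and the rest of $S_m$ fills the remaining columns of this set. Otherwise $V_0(\alpha)$ ends in column $x<\beta$. Then $\beta-1\notin I$, for otherwise $V_0(\beta)$ would move past a smaller letter located between $V_0(\alpha)$ and $V_0(\beta)$ in $V_0$, contrary to \eqref{eq:cover}. So the rest of $S_m$ fills $I^C\cap[\beta,\infty)$. In both cases $S_m$ fills the columns $A$ in order, and hence $\rho=\mu[A]$.
\end{proof}

\end{document}
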